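\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\title{Expansion and Spectra of Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

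\begin{document}

\begin{abstract}
Cooper and Dutle asked whether the expansion of a uniform hypergraph is reflected in the second-largest modulus of the roots of its characteristic polynomial. We settle the relation between expansion and this spectrum for regular $k$-uniform hypergraphs of bounded degree, for every $k\geq 3$. The second-largest modulus does not detect expansion: its distance from the largest is of order $1/(nR)$, where $n$ is the number of vertices and $R$ is the maximum effective resistance. Nevertheless, both sides of Cheeger's inequality hold for an eigenvalue of exponentially large index, and the spectrum also determines the expansion of small sets. These facts come from a count of the eigenvalues near the spectral radius which is sharp in the exponent. All of the results hold for irregular hypergraphs as well, with the Laplacian hypermatrix in place of the adjacency hypermatrix.
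\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the usefulness of graph eigenvalues rests on Cheeger's inequality \cite{al86,am85,do84}, which says that a regular graph is an expander exactly when its second eigenvalue is well separated from its first. Building on work of Qi \cite{qi05} and Lim \cite{lim05}, Cooper and Dutle \cite{cd12} defined the spectrum of a $k$-uniform hypergraph on $n$ vertices to be the multiset of roots of a certain resultant, of degree $n(k-1)^{n-1}$. They extended many basic facts of Spectral Graph Theory to this setting. Their list of open problems ends by asking whether expansion is related to the eigenvalue of second-largest modulus.

Since then, the expansion of hypergraphs has been tied to several other quantities. These include norms of centered adjacency forms \cite{fw95,lm15}, eigenvalues of associated matrices \cite{mu20}, nonlinear diffusion operators \cite{cltz18}, and Qi's analytic connectivity \cite{lcc17,qi14}. Each is defined by a real optimization problem, and not through the characteristic polynomial. For the polynomial itself, there are trace formulas \cite{cc21,ms11,sqh15} and results on multiplicities \cite{dtz26,fan24,zh26}, and Bu, Chen and Shi \cite{bcs25} have determined the second-largest modulus for power hypergraphs. We know of no earlier result that characterizes sparse expanders by its roots. The difficulty is that for $k\geq 3$ the roots are complex and exponentially numerous, and there is no min-max principle with which to locate them.

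We answer the question for hypergraphs of bounded degree. Let $H$ be a connected $D$-regular $k$-uniform hypergraph with $k\geq 3$ and $n$ large. Divide its eigenvalues by $D$ and list them, with multiplicity, so that $1=|\lambda_1|\geq|\lambda_2|\geq\cdots$. We show that there is always an eigenvalue with $1-O(1/n)\leq|\lambda|<1$, so that even the best expanders have no spectral gap. Expansion appears instead in the \emph{number} of large eigenvalues. If $h$ is the edge expansion of $H$ and $\mu$ is the multiplicity of the eigenvalue $1$, then
$$
c\,h^2\;\leq\; 1-|\lambda_j|\;\leq\; C\,h\qquad\text{for } j=\lceil\mu\, b^{n/4}\rceil .
$$
Here $b>1$ depends only on $k$, and $c,C>0$ depend only on $k$ and $D$. Further down the list, the eigenvalue of index $(k-1)^{n-s}$ measures the expansion of sets with about $s$ vertices, for every $s$ from $C\log n$ to $n$. This is in contrast with graphs, where counting large eigenvalues is a poor test of small-set expansion \cite{bghmrs15}.

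Behind these statements is a single counting theorem. Cooper and Dutle showed that a connected component with $s$ vertices contributes each of its eigenvalues $(k-1)^{n-s}$ times. We prove that, near the top of the spectrum, every connected induced subgraph contributes about as many eigenvalues as it would if it were a component, and that the largest such contribution accounts for the total.

Section 2 fixes notation and collects background. Section 3 contains the counting theorem, whose lower bound comes from generalized traces and whose upper bound comes from a random perturbation and B\'ezout's Theorem. In Section 4 we deduce the results on expansion and find the order of the gap below the spectral radius. Section 5 lists some questions that remain.

\section{Eigenvalues and Energies of Hypergraphs}

Throughout, $k\geq3$ and $D$ are fixed integers, $d=k-1$, and $H=(V,E)$ is a connected $k$-graph (that is, $k$-uniform hypergraph) with $n\geq k$ vertices and maximum degree at most $D$. The letters $c$ and $C$ denote positive constants that depend only on $k$ and $D$ and may change from line to line. The same convention applies to $O(\cdot)$, and $X\asymp Y$ means $cY\leq X\leq CY$. We write $x^e=\prod_{i\in e}x_i$, and $\delta_i$ for the $i$-th standard basis vector. Two vertices are \emph{neighbors} if some edge contains both.

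\begin{definition}
For $i\in V$, let
$$
f_i(x)=\frac1D\Big(\sum_{e\ni i}x^{e\setminus\{i\}}+(D-\deg i)\,x_i^{d}\Big),
$$
and let $\cT$ be the symmetric hypermatrix with $(\cT x^{k-1})_i=f_i(x)$. The \emph{eigenvalues} of $\cT$ are the $N=nd^{n-1}$ roots of the resultant of the forms $\lambda x_i^d-f_i(x)$, counted with multiplicity and ordered so that $|\lambda_1|\geq\cdots\geq|\lambda_N|$.
\end{definition}

A number $\lambda$ is an eigenvalue exactly when some $x\neq0$, called an \emph{eigenvector}, satisfies $f_i(x)=\lambda x_i^d$ for all $i$. If $H$ is $D$-regular, then $D\cT$ is the adjacency hypermatrix of \cite{cd12}. In general $\cT=\cI-\cL/D$, where $\cL$ is the Laplacian hypermatrix of \cite{qi14}. The spectral radius of $\cT$ is $1$.

For non-empty $S\subseteq V$, let $\rho(S)$ be the spectral radius of the principal sub-hypermatrix $\cT_S$. Call $S$ \emph{connected} if the induced subgraph $H[S]$ is connected; single vertices are connected. By Perron--Frobenius theory \cite{cd12,fgh13},
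\begin{equation}\label{variational}
\rho(S)=\max\Big\{\sum_i x_if_i(x)\;:\;x\geq0,\ x_i=0\text{ for }i\notin S,\ \sum_ix_i^k=1\Big\},
\end{equation}
and $\rho(S)$ is the largest of the values of $\rho$ on the components of $H[S]$.

\subsection{The Stabilizing Index}

\begin{definition}
A \emph{labeling} of a connected set $S$ assigns a $k$-th root of unity $a_i$ to each $i\in S$. Let $k\mu(S)$ be the number of labelings with $a^e=1$ for all edges $e\subseteq S$. The \emph{weight} of $S$ is
$$
\pi(S)=\mu(S)\,d^{-|S|}.
$$
\end{definition}

The integer $\mu(S)$ is the \emph{stabilizing index} of Fan, Bao and Huang \cite{fbh19}. Since $a\mapsto(a^e)_{e\subseteq S}$ is a group homomorphism, at most $k\mu(S)$ labelings have any prescribed values $a^e$. We use the following known facts in Section 4.

\begin{theorem}[\cite{fan24,fbh19,zh26}]\label{mult}
For connected $S$, the multiplicity of $\rho(S)$ as an eigenvalue of $\cT_S$ is at least $\mu(S)$. Every eigenvalue of $\cT$ of modulus $1$ is a $k$-th root of unity, and has multiplicity exactly $\mu(V)$.
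\end{theorem}

Set $b=d\,k^{-(k-2)/(k-1)}$. Then $b>1$, because $(1+1/d)^{d-1}<d$ for $d\geq2$. This is the point at which hypergraphs differ from graphs, for which $b=1$.

\begin{lemma}\label{weight}
If $S\subseteq S'$ are connected, then $\pi(S')\leq b^{-|S'\setminus S|}\pi(S)$. In particular, $d^{-|S|}\leq\pi(S)\leq b^{-|S|}$.
\end{lemma}

\begin{proof}
Build $H[S']$ from $H[S]$ by adding edges one at a time, each meeting the vertices already present. An edge with no new vertex does not increase the number of admissible labelings. An edge with $r$ new vertices, where $1\leq r\leq k-1$, multiplies it by $k^{r-1}\leq k^{r(k-2)/(k-1)}=(d/b)^r$. For the last claim, note that $\mu(S)\geq 1$ and that a single vertex has weight $1/d\leq1/b$.
\end{proof}

\subsection{The Dirichlet Form}

For $u\in\CC^V$, let
$$
\cE(u)=\sum_{e\in E}\ \sum_{\{i,j\}\subseteq e}|u_i-u_j|^2=\langle u,Lu\rangle .
$$
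Thus $L$ is the Laplacian matrix of the multigraph obtained by replacing each edge with a clique. Let $\gamma$ be the least positive eigenvalue of $L$. For $S\subseteq V$, let $\Lambda(S)$ be the minimum of $\cE(u)/\|u\|^2$ over non-zero $u$ supported in $S$, where $\|\cdot\|$ is the Euclidean norm. The function $\Lambda(s)=\min_{|S|\leq s}\Lambda(S)$ is the Dirichlet version of the \emph{spectral profile} of \cite{gmt06}. Finally, let $h(s)$ be the minimum, over $0<|S|\leq s$, of the number of edges meeting both $S$ and $V\setminus S$ divided by $|S|$. The \emph{edge expansion} of $H$ is $h=h(n/2)$. The following are standard facts about graphs:
\begin{equation}\label{classical}
c\,h(s)^2\leq\Lambda(s)\leq C\,h(s),\qquad \Lambda(n/2)\leq\gamma,\qquad \Lambda(S)\geq\Big(1-\frac{|S|}{n}\Big)\gamma .
\end{equation}

For real $u$, write $\osc_eu=\max_{i\in e}u_i-\min_{i\in e}u_i$. Kober's form of the AM--GM inequality \cite{ko58} gives, for $u\geq0$,
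\begin{equation}\label{kober}
\sum_{i\in e}u_i^2-k\,(u^e)^{2/k}\asymp(\osc_eu)^2 .
\end{equation}
Substituting $x_i=u_i^{2/k}$ in (\ref{variational}), we obtain
\begin{equation}\label{dirichlet}
1-\rho(S)\asymp\Lambda(S).
\end{equation}

We also need a version of this for complex vectors. Given $x\in\CC^V$ with $\sum_i|x_i|^k=1$, write $x_i=|x_i|z_i$ with $|z_i|=1$, and put $u_i=|x_i|^{k/2}$. Given also $\omega\in\CC$ with $|\omega|=1$, define the \emph{energy} of an edge by
\begin{equation}\label{edgeenergy}
E_e=\Big(\sum_{i\in e}u_i^2-k|x^e|\Big)+\frac{|x^e|}{2}\sum_{i\in e}\big|z^e-\omega z_i^k\big|^2 .
\end{equation}

\begin{lemma}\label{energy}
With this notation,
\begin{equation}\label{identity}
1-\re\Big(\bar\omega\sum_i|x_i|\bar z_i^{\,d}f_i(x)\Big)=\frac1D\sum_eE_e+\frac{1-\re\omega}{D}\sum_i(D-\deg i)u_i^2 .
\end{equation}
Moreover, the vector $U_i=u_iz_i^k$ satisfies $\cE(u)\leq\cE(U)\leq C\sum_eE_e$.
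\end{lemma}

If $x$ is an eigenvector for $\lambda=|\lambda|\omega$, then the left side of (\ref{identity}) is $1-|\lambda|$.

\begin{proof}
We have $|x_i|\bar z_i^{\,d}x^{e\setminus\{i\}}=\bar z_i^{\,k}x^e$ and $E_e=\sum_{i\in e}\big(u_i^2-\re(\bar\omega\bar z_i^{\,k}x^e)\big)$, which gives (\ref{identity}). It remains to check that $|U_i-U_j|^2\leq CE_e$ for $i,j\in e$. Let $M=\max_{l\in e}u_l$. If $\osc_eu\geq M/2$, this follows from (\ref{kober}). Otherwise $|x^e|\geq M^2/4$, and we use (\ref{kober}) together with
$$
|U_i-U_j|\leq\osc_eu+M|z^e-\omega z_i^k|+M|z^e-\omega z_j^k| .
$$
\end{proof}

\section{The Top of the Spectrum}

\begin{definition}
For $\varepsilon>0$, let
\begin{align*}
p(\varepsilon)&=\frac1N\,\#\{j:|\lambda_j|\geq1-\varepsilon\},\\
q(\varepsilon)&=\max\{\pi(S):S\text{ is connected and }\rho(S)\geq1-\varepsilon\}.
\end{align*}
\end{definition}

If $\cT_S$ were a direct summand of $\cT$, then by \cite[Lemma 3.2]{cd12} and Theorem \ref{mult} it would contribute at least $d^n\pi(S)$ copies of $\rho(S)$ to the spectrum. Our main theorem says that this gives the right count even though $S$ is attached to the rest of $H$.

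\begin{theorem}\label{main}
For each $0<\eta<1$ there is a constant $C_\eta$, depending only on $k$, $D$ and $\eta$, such that for all $H$ and all $\varepsilon>0$,
$$
n^{-C_\eta}\,q(\varepsilon/C_\eta)^{1+\eta}\;\leq\;p(\varepsilon)\;\leq\;n^{C_\eta}\,q(C_\eta\varepsilon)^{1-\eta}.
$$
\end{theorem}

The two inequalities have independent proofs, which we give in turn.

\subsection{Generalized Traces and the Lower Bound}

Give each vertex $i$ exactly $D$ \emph{slots}, one for each edge containing $i$ together with $D-\deg i$ \emph{loop slots}. These correspond to the monomials of $Df_i$. Write $i(\alpha)$ for the vertex of the slot $\alpha$. Put $B_\alpha=\1_e-k\delta_i$ if $\alpha$ is the slot of $e$ at $i$, and $B_\alpha=0$ if $\alpha$ is a loop slot. Let $B$ be the matrix with columns $B_\alpha$.

For a vector $\bm=(m_\alpha)$ of non-negative integers, let $m_i$ be the sum of $m_\alpha$ over the slots at $i$, and let $|\bm|=\sum_im_i$. Form a digraph in which the slot $\alpha$ of $e$ at $i$ supplies $m_\alpha$ arcs from $i$ to each other vertex of $e$, and a loop slot supplies $dm_\alpha$ loops. Indegrees equal outdegrees exactly when $B\bm=0$. In that case, let $\arb(\bm)$ be the number of arborescences with a fixed root that span $\{i:m_i>0\}$.

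The generalized trace of Morozov and Shakirov \cite{ms11} equals the power sum of the eigenvalues \cite{hhlq13}. Evaluating it by the BEST Theorem, as in \cite{cc21,cd12,sqh15}, gives
\begin{equation}\label{trace}
\frac1m\sum_{j=1}^N\lambda_j^m=d^n\sum_{\substack{|\bm|=m\\B\bm=0}}W(\bm),\qquad
W(\bm)=\frac{\arb(\bm)}{D^{m}\prod_\alpha m_\alpha!}\prod_{i:\,m_i>0}\frac{(m_i-1)!}{d}.
\end{equation}
All terms are non-negative, so we may keep only those near a chosen point $\bc$. The next lemma estimates their sum.

\begin{lemma}\label{local}
For each $\eta>0$, the following holds for all sufficiently large $K$. Let $S$ be connected with $s$ vertices. Let $\cA$ consist of the slots of the edges of $H[S]$ and the loop slots at vertices of $S$, and suppose $\cA\neq\emptyset$. For $\alpha\in\cA$ let $c_\alpha\geq K$ be integers, with a common value $c_e$ on the $k$ slots of each edge $e$. Let $c_i$ be their sum over the slots at $i$, and put
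$$
M=\sum_{\alpha\in\cA}c_\alpha,\qquad I=\sum_{\alpha\in\cA}c_\alpha\log\frac{Dc_\alpha}{c_{i(\alpha)}} .
$$
Then there is an integer $m\geq M/2$ such that $\sum_j\lambda_j^m\geq K^{-1}d^n\pi(S)\,e^{-I-\eta s}$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small in terms of $\eta$, and let $K\geq k\theta^{-6}$. Restrict $B$ to the rows in $S$ and the columns in $\cA$, and let $\Gamma=\ZZ^\cA\cap\ker B$. Since $B\bc=0$, we may use in (\ref{trace}) all $\bm=\bc+\xi$ with $\xi\in\Gamma$ and $|\xi_\alpha|\leq\theta c_\alpha$. For these, $\arb(\bm)\geq(1-\theta)^s\arb(\bc)$.

We first compare $W$ with a positive definite function. Let $P(m;\nu)=e^{-\nu}\nu^m/m!$. Substituting $t=c_i(1+\varphi_i)$ in $(m_i-1)!=\int_0^\infty t^{m_i-1}e^{-t}\,\mathrm{d}t$ gives
$$
W(\bm)=\frac{\arb(\bm)}{d^{s}}\,e^{-I-\ell(\xi)}\int_{(-1,\infty)^S}\prod_\alpha P\big(m_\alpha;c_\alpha(1+\varphi_{i(\alpha)})\big)\prod_i\frac{\mathrm{d}\varphi_i}{1+\varphi_i},
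$$
where $\ell$ is a linear function. By Stirling's formula and Taylor's theorem,
$$
P(m;\nu)\geq\frac{e^{-1/(12m)}}{\sqrt{2\pi m}}\exp\Big(-\frac{(m-\nu)^2}{2\min(m,\nu)}\Big).
$$
Let $g_\alpha$ be the centered normal density with variance $(1-\theta)c_\alpha$. If $|\varphi_{i(\alpha)}|\leq\theta$, then the factor indexed by $\alpha$ above is at least $e^{-C\theta}g_\alpha(\xi_\alpha-c_\alpha\varphi_{i(\alpha)})$. Put $\Delta(t)=\max(1-|t|,0)$ and
$$
\Phi(\xi)=\prod_\alpha\Delta\Big(\frac{\xi_\alpha}{\theta c_\alpha}\Big)\int_{\RR^S}\prod_i\Delta\Big(\frac{\varphi_i}{\theta}\Big)e^{-\varphi_i^2/(2\theta^4)}\prod_\alpha g_\alpha(\xi_\alpha-c_\alpha\varphi_{i(\alpha)})\,\mathrm{d}\varphi .
$$
The factors we have inserted are at most $1$. Also $\Phi$ is even, so $e^{-\ell(\xi)}$ may be replaced by $\cosh\ell(\xi)\geq1$ after summing. Hence
\begin{equation}\label{sumW}
\sum_{\bm}W(\bm)\geq e^{-I-C\theta s}\,d^{-s}\arb(\bc)\sum_{\xi\in\Gamma}\Phi(\xi).
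\end{equation}

Both $\Delta$ and the Gaussians have non-negative Fourier transforms, and this property is preserved by products, convolutions and linear images of measures. So $\Phi$ is a continuous, compactly supported, positive definite function, as is its restriction to $\ker B$. The periodization of this restriction over $\Gamma$ is therefore largest at the origin. It follows that $\sum_\Gamma\Phi$ is at least $\int_{\ker B}\Phi$ divided by the covolume of $\Gamma$. (This use of Poisson summation is familiar from lattice theory; cf.\ \cite{ba93}.)

Delete the row of one vertex $v$ from $B$ to obtain $B'$. A character of $\ZZ^{s-1}/B'\ZZ^\cA$ is a vector $a$ of unit complex numbers with $a_v=1$ and $a^e=a_i^k$ whenever $i\in e\subseteq S$. By connectedness this says that $a_i^k=1$ for all $i$ and $a^e=1$ for all $e$. Thus $B'\ZZ^\cA$ has index $\mu(S)$ in $\ZZ^{s-1}$, and our inequality reads
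$$
\sum_{\xi\in\Gamma}\Phi(\xi)\geq\mu(S)\int_{\RR^\cA}\Phi(\xi)\,\delta(B'\xi)\,\mathrm{d}\xi ,
$$
where $\delta$ is the Dirac distribution on $\RR^{s-1}$.

To evaluate the integral, let the $\varphi_i$ be independent centered normal variables of variance $\theta^4$. Let $\xi_\alpha$ be $c_\alpha\varphi_{i(\alpha)}$ plus an independent variable with density $g_\alpha$. If $\psi$ is the density of $B'\xi$ at $0$, then the integral equals
$$
(2\pi\theta^4)^{s/2}\,\psi\;\EE\Big[\prod_\alpha\Delta\Big(\frac{\xi_\alpha}{\theta c_\alpha}\Big)\prod_i\Delta\Big(\frac{\varphi_i}{\theta}\Big)\ \Big|\ B'\xi=0\Big].
$$
Each argument of $\Delta$ has standard deviation at most $2\theta$, and conditioning a Gaussian vector does not increase variances. \v{S}id\'ak's inequality \cite{si67} states that $\Pr(|X_l|\leq t_l\text{ for all }l)\geq\prod_l\Pr(|X_l|\leq t_l)$ for any centered Gaussian vector $X$. As $\Delta$ is an average of indicators of symmetric intervals, the conditional expectation is at least $(1-2\theta)^{(D+1)s}$.

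Next we compute $\psi$. Let $L_\bc$ be the matrix of the form $\sum_{e\subseteq S}c_e\sum_{\{i,j\}\subseteq e}(u_i-u_j)^2$ on $\RR^S$, with positive eigenvalues $\kappa_1,\ldots,\kappa_{s-1}$. The Matrix-Tree Theorem gives $\prod_l\kappa_l=s\arb(\bc)$. Working one edge at a time, we find
$$
\sum_\alpha c_\alpha\varphi_{i(\alpha)}B_\alpha=-L_\bc\varphi,\qquad\sum_\alpha c_\alpha B_\alpha B_\alpha^{\mathsf T}=kL_\bc .
$$
So $B\xi$ has covariance $\theta^4L_\bc^2+(1-\theta)kL_\bc$. The kernel of this matrix is spanned by $\1$, so each principal minor of order $s-1$ is $1/s$ times the product of its positive eigenvalues. Therefore
$$
(2\pi\theta^4)^{s/2}\,\psi\geq\frac{\theta^2}{\sqrt s\,\arb(\bc)}\prod_l\Big(1+\frac{k}{\theta^4\kappa_l}\Big)^{-1/2}.
$$
Take a spanning tree of the neighbor graph of $H[S]$, with positive Laplacian eigenvalues $\kappa_l'$. With both lists in increasing order, $\kappa_l\geq K\kappa'_l$. By the Matrix-Forest Theorem, the coefficient of $y^{r-1}$ in $\prod_l(\kappa'_l+y)$ counts the rooted spanning forests of the tree with $r$ components. It equals $s$ for $r=1$, and is at most $\binom{s-1}{r-1}\binom sr\leq s\binom{s-1}{r-1}^2$ in general. Thus
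$$
\prod_l\Big(1+\frac{k}{\theta^4\kappa_l}\Big)\leq\prod_l\Big(1+\frac{\theta^2}{\kappa_l'}\Big)\leq(1+\theta)^{2s}.
$$

Returning to (\ref{sumW}) and using $s^{-1/2}\geq\theta e^{-\theta s}$, we get $\sum_\bm W(\bm)\geq\theta^3\pi(S)e^{-I-C\theta s}$. Every $\bm$ in this sum has $(1-\theta)M\leq|\bm|\leq(1+\theta)M$, and the sum of $1/m$ over that range is at most $1$. The lemma now follows from (\ref{trace}).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $S$ be connected with $\rho(S)\geq1-\varepsilon$, and put $r=|S|+\log n$. We show that
\begin{equation}\label{lowergoal}
p(C_\eta\varepsilon)\geq(C_\eta n)^{-1}\,\pi(S)\,e^{-C\eta r}.
\end{equation}
Since $\pi(S)\leq b^{-|S|}$, this gives the lower bound after rescaling $\eta$. Take $K\geq1/\eta$ as in Lemma \ref{local}, and then take $\theta>0$ small in terms of $K$ and $\eta$. We may assume that $\varepsilon$ is small in terms of $K$ and $\theta$, since otherwise a large $C_\eta$ makes $p(C_\eta\varepsilon)=1$.

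Put $Y=\theta r/\varepsilon$. By (\ref{dirichlet}), there is a vector $u\geq0$ supported in $S$ with $\|u\|^2=Y$ and $\cE(u)\leq C\theta r$. At most $Dr$ edges meet $S$, so $\sum_e\osc_eu\leq C\sqrt\theta\,r$ by Cauchy--Schwarz. Hence there is a level $t\in[\sqrt K,\sqrt K+1]$ such that at most $C\sqrt\theta\,r$ edges meet both $S_0=\{i:u_i\geq t\}$ and its complement. Set $c_\alpha=\lceil\min_{i\in e}u_i^2\rceil$ on the slots of each edge $e\subseteq S_0$, and $c_\alpha=\lceil u_i^2\rceil$ on the loop slots at each $i\in S_0$. Set $c_\alpha=0$ on all other slots. Define $M$ and $I$ as in Lemma \ref{local}, with $0\log0=0$.

The contribution of $i\in S_0$ to $I$ is the minimum over $y>0$ of
$$
\sum_{\alpha\text{ at }i}\Big(c_\alpha\log\frac{c_\alpha}{y}-c_\alpha+y\Big),
$$
and each summand is at most $(c_\alpha-y)^2/y$. Take $y=u_i^2$. A loop slot then contributes at most $1/K$. The slot of an edge $e\subseteq S_0$ contributes at most $2/K+8(\osc_eu)^2$. The slot of any other edge contributes $u_i^2\leq2t^2+2(\osc_eu)^2$. In total,
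$$
I\leq C\big(1/K+\theta+K\sqrt\theta\big)r\leq C\eta r .
$$
Also $M\leq D(Y+r)\leq2DY$. Each vertex satisfies $u_i^2\leq2c_i+2t^2+2\sum_{e\ni i}(\osc_eu)^2$, so $Y\leq2M+CKr$. As $\varepsilon$ is small, $M\geq Y/4$.

Both $I$ and $M$ are sums of non-negative contributions from the components of $H[S_0]$. So some component $S'$ has values $M'>0$ and $I'\leq C\eta rM'/Y$. Multiplying the $c_\alpha$ on $S'$ by a positive integer multiplies $I'$ and $M'$ by the same integer. We may thus arrange that $Y/4\leq M'\leq2DY$, and then $I'\leq C\eta r$. Since $S'\subseteq S$, Lemmas \ref{weight} and \ref{local} give an $m\geq Y/8$ with
$$
K^{-1}d^n\pi(S)e^{-C\eta r}\leq\sum_j\lambda_j^m\leq nd^n\big(p(C_\eta\varepsilon)+e^{-C_\eta\varepsilon m}\big).
$$
Now $\varepsilon m\geq\theta r/8$, while $\pi(S)\geq d^{-r}$ and $n\leq e^r$. For large $C_\eta$, the last term accounts for at most half of the left side. This proves (\ref{lowergoal}).
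\end{proof}

\subsection{Random Perturbation and the Upper Bound}

The idea of the upper bound is as follows. An eigenvector of low energy is, up to $k$-th roots of unity, nearly constant around most vertices of some set $S$. At those vertices its equations are nearly linear, so they should count in B\'ezout's Theorem with degree $1$ in place of $d$. To make this precise, we count solutions on average over a random diagonal perturbation. The perturbation must be much larger than the error of linearization, and yet it must hardly affect the energy. The next lemma shows that this is possible when small sets expand. Its proof uses the truncation argument of \cite{gmt06} and a splitting into raising and lowering operators of the kind used in \cite{hp93}.

\begin{lemma}\label{noise}
Let $0<\theta<1$, $\tau>0$ and $r=\lceil\log n\rceil$, and suppose that $\Lambda(\theta^{-2}r)\geq c\,\theta^{-2}\tau$. Let $w_i$, $i\in V$, be independent and uniform on the disc $\{|w|\leq\tau\}\subset\CC$. With probability at least $1/2$,
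\begin{equation}\label{harmless}
\Big|\sum_iw_iu_i^2\Big|\leq C\theta\big(\tau\|u\|^2+\cE(u)\big)\qquad\text{for all }u\in\RR^V .
\end{equation}
\end{lemma}

\begin{proof}
Given $u$, let $t=\theta\|u\|/\sqrt r$. The vector $(|u|-t)_+$ has at most $\theta^{-2}r$ non-zero entries. So for every set $J$ of at most $r$ vertices,
$$
\sum_{i\in J}u_i^2\leq2rt^2+2\|(|u|-t)_+\|^2\leq C\theta^2\big(\|u\|^2+\cE(u)/\tau\big).
$$
Let $Q=(\mathrm{Id}+L/\tau)^{-1/2}$ and $A_i=Q\delta_i\delta_i^{\mathsf T}Q$. The $A_i$ are positive semidefinite with $\|\sum_iA_i\|\leq1$, and we have just shown that $\|\sum_{i\in J}A_i\|\leq C\theta^2$ for $|J|\leq r$.

Write $\re w_i=\tau t_i\chi_i$, where $0\leq t_i\leq1$ and the $\chi_i$ are independent uniform signs, and condition on the $t_i$. Let $X=\sum_it_i\chi_iA_i$. For $\RR^V$-valued multilinear polynomials $g=\sum_Jg_J\chi^J$ and $g'=\sum_Jg'_J\chi^J$ of degree at most $r$,
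$$
\EE\langle g',Xg\rangle=\sum_{|J|\leq r}\sum_{i\in J}t_i\langle g'_J,A_ig_{J\setminus\{i\}}\rangle+\sum_{|J|\leq r}\sum_{i\in J}t_i\langle g'_{J\setminus\{i\}},A_ig_J\rangle .
$$
By Cauchy--Schwarz, the square of the first double sum is at most
$$
\Big(\sum_J\sum_{i\in J}\langle g'_J,A_ig'_J\rangle\Big)\Big(\sum_J\sum_{i\notin J}\langle g_J,A_ig_J\rangle\Big)\leq C\theta^2\,\EE\|g'\|^2\,\EE\|g\|^2,
$$
and the second is treated in the same way. Taking $g'=Xg$ shows that $\EE\|Xg\|^2\leq(C\theta)^2\,\EE\|g\|^2$ when $g$ has degree less than $r$. Iterating from $g=\delta_i$ gives $\EE\tr X^{2r}\leq n(C\theta)^{2r}$. So $\|X\|>4C\theta$ with probability at most $16^{-r}n\leq1/4$. The same holds for the imaginary parts, and (\ref{harmless}) follows because $\|Q^{-1}u\|^2=\|u\|^2+\cE(u)/\tau$.
\end{proof}

For the rest of this subsection, let $\theta>0$ be sufficiently small in terms of $k$, $D$ and $\eta$. The constants $c$ and $C$ do not depend on $\theta$. Put
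$$
\tau=\varepsilon/\theta,\qquad\beta=\sqrt\theta,\qquad\sigma=\sqrt{\beta\tau},\qquad q=q(\theta^{-3}\varepsilon).
$$
We may assume that $q<d^{-\theta^{-2}\lceil\log n\rceil}$, since otherwise the upper bound is trivial for large $C_\eta$. Call a connected set $S$ \emph{heavy} if $\pi(S)>q$. By the definition of $q$ and (\ref{dirichlet}),
\begin{equation}\label{heavy}
1-\rho(S)>\theta^{-3}\varepsilon\quad\text{and}\quad\Lambda(S)\geq c\,\theta^{-3}\varepsilon\qquad\text{for every heavy }S.
\end{equation}
All connected sets with at most $\theta^{-2}\lceil\log n\rceil$ vertices are heavy. Since $\rho$ is the maximum of its values on components, (\ref{dirichlet}) shows that Lemma \ref{noise} applies. We also see that $\theta^{-3}\varepsilon<1$, so $\tau\leq\theta^2$ and $\sigma\leq\beta^2$.

\begin{definition}
A \emph{pattern} consists of a connected set $S$ with $\pi(S)\leq q$, a subset $A\subseteq S$ with $|S\setminus A|\leq C\beta|S|$, and a labeling $a$ of $S$, such that all edges $e$ meeting $A$ lie in $S$ and have the same value of $a^e$. A vector $x$ with no zero entry \emph{fits} the pattern if, for each $i\in A$, we have $|x_j/x_i|\leq4n$ for all $j\in V$, and
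$$
y_{ij}:=\frac{a_ix_j}{a_jx_i}-1\quad\text{satisfies}\quad|y_{ij}|\leq C\sigma\quad\text{for all neighbors }j\text{ of }i.
$$
The two constants here are fixed, and are those produced by the next lemma.
\end{definition}

\begin{lemma}\label{fits}
Let $x$ have no zero entry and satisfy $\sum_i|x_i|^k=1$. If $\sum_eE_e\leq C\varepsilon$ for some choice of $\omega$, then $x$ fits a pattern.
\end{lemma}

\begin{proof}
Call $i$ \emph{good} if $\sum_{e\ni i}E_e\leq\sigma^2u_i^2$ and $|z_i^k+1|\geq\beta$. Multiplying $x$ by a unit scalar affects neither the hypothesis nor the conclusion. By averaging over this scalar, and because $\varepsilon/\sigma^2=\beta$, we may assume that
\begin{equation}\label{bad}
\sum_{i\text{ not good}}u_i^2\leq C\beta .
\end{equation}
Let $a_j$ be a $k$-th root of unity nearest to $z_j$. Suppose that $i$ is good and $i,j\in e$. By (\ref{kober}) and (\ref{edgeenergy}), we have $u_j/u_i=1+O(\sigma)$ and $z^e=\omega z_j^k+O(\sigma)$. In particular $z_j^k=z_i^k+O(\sigma)$. Now $z_j/a_j$ is the principal $k$-th root of $z_j^k$, and $z_i^k$ lies at distance at least $\beta\geq\sqrt\sigma$ from $-1$. So $y_{ij}=O(\sigma)$. It follows that $a^e=x^e/x_i^k+O(\sigma)=\omega+O(\sigma)$. Thus $a^e$ is the same root of unity for all edges containing a good vertex.

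We find $S$ among the level sets of $u$, as in the proof of Cheeger's inequality. For $t\geq0$, let $\cC_t$ be the set of components of $H[\{i:u_i^2>t\}]$. Then
\begin{equation}\label{coarea}
\int_0^\infty\sum_{S\in\cC_t}|S|\,\mathrm{d}t=1 .
\end{equation}
We claim that heavy components contribute little to this integral. Any two members of $\bigcup_t\cC_t$ are nested or disjoint, so the maximal heavy members are disjoint. For each such $S$, let $t_S$ be the least $t$ with $S\in\cC_t$, and let $g_S$ equal $u-\sqrt{t_S}$ on $S$ and $0$ elsewhere. An edge $e$ that meets $S$ without lying in $S$ contains a vertex with $u_j^2\leq t_S$. Hence $\osc_eg_S\leq\osc_eu$ for every edge, and $\sum_S\cE(g_S)\leq C\cE(u)\leq C\varepsilon$. By (\ref{heavy}), $\sum_S\|g_S\|^2\leq C\theta^3$. A component contained in $S$ can occur only at a level $t\geq t_S$. So the heavy components contribute at most
$$
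\sum_S\sum_{i\in S}(u_i^2-t_S)\leq2\sum_S\langle g_S,u\rangle\leq C\theta^{3/2}\leq1/4 .
$$
The levels $t<1/(4n)$ also contribute at most $1/4$ to (\ref{coarea}).

For $S\in\cC_t$, let $A$ be the set of good $i\in S$ with $u_i^2>(1+\beta)t$. Every edge meeting $A$ lies in $S$, since $u_j/u_i=1+O(\beta^2)$ for the neighbors $j$ of a good vertex $i$. By (\ref{bad}),
$$
\int_0^\infty\sum_{S\in\cC_t}|S\setminus A|\,\mathrm{d}t\leq C\beta .
$$
Comparing with (\ref{coarea}), we find a level $t\geq1/(4n)$ and a component $S\in\cC_t$ that is not heavy and has $|S\setminus A|\leq2C\beta|S|$. Then $(S,A,a)$ is a pattern, and $x$ fits it.
\end{proof}

\begin{lemma}\label{patterns}
For any fixed $C$ and all sufficiently small $\theta$,
$$
\sum_{\text{patterns}}d^{-|S|}e^{C\beta|S|}\leq C_\eta\,n\,q^{1-\eta}.
$$
\end{lemma}

\begin{proof}
Consider the patterns with $|S|=s$, and write $o(s)$ for $s$ times a quantity that tends to $0$ with $\theta$, uniformly in $s$ and $H$. Only vertices of $S\setminus A$ have neighbors outside $S$, so there are $O(\beta s)$ such neighbors. Starting from one vertex of $S$, repeatedly take the first unexamined neighbor of the known part of $S$ and ask whether it lies in $S$. This determines $S$ after at most $2s$ questions, of which $O(\beta s)$ have a negative answer. So there are at most $ne^{o(s)}$ choices for $S$.

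There are $e^{o(s)}$ choices for $A$, and then $k\,e^{o(s)}$ choices for the values $a^e$ on the edges of $H[S]$. These values leave at most $k\mu(S)$ choices for $a$. Finally, $\mu(S)d^{-s}=\pi(S)\leq\min(q,b^{-s})\leq q^{1-\eta}b^{-\eta s}$. The sum is therefore at most $k^2nq^{1-\eta}\sum_se^{o(s)}b^{-\eta s}$, and this series converges for small $\theta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Any system $g=(g_i)$ of $n$ forms of degree $d$ has $N$ eigenvalues, namely the roots of the monic polynomial $\phi_g(\lambda)=\operatorname{Res}(\lambda x_i^d-g_i)$. Put
$$
J(g)=\sum_{\phi_g(\lambda)=0}\log^+\frac{|\lambda|}{1-2\varepsilon},
$$
with roots counted by multiplicity. By Jensen's formula, $J(g)$ differs by a constant from the mean of $\log|\phi_g|$ on the circle $|\lambda|=1-2\varepsilon$. So $J$ is a continuous plurisubharmonic function of the coefficients of $g$. Also $J(f)\geq\varepsilon Np(\varepsilon)>0$.

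A general system has simple eigenvalues, and its eigenvectors have no zero entry. Indeed, the resultant is irreducible and does not vanish at the system $(x_i^d)$, so a general line in that direction meets its zero set transversally. Such a line also misses the systems with a root in a coordinate hyperplane, which form a set of codimension at least $2$. By Fubini's Theorem, there are systems $f'$ arbitrarily close to $f$ such that $f^w=(f_i'+w_ix_i^d)$ is general in this sense for almost every $w\in\CC^V$. In this proof, $o(1)$ refers to the limit $f'\to f$, with all else fixed.

Let $w$ be random as in Lemma \ref{noise}, and let $\Omega$ be the set of $w$ satisfying (\ref{harmless}). Both $\Omega$ and the law of $w$ are invariant under multiplication by unit scalars. The sub-mean value inequality therefore gives $J(f')\leq\EE[J(f^w)\mid w\in\Omega]$. The eigenvalues of $f^w$ have modulus at most $1+\tau+o(1)$, so each contributes at most $C\tau$ to $J(f^w)$. For $f'$ close to $f$ we obtain
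\begin{equation}\label{jensen}
Np(\varepsilon)\leq\frac C\theta\;\EE\big[\1_{\Omega}(w)\cdot\#\{\text{eigenvalues of }f^w\text{ with }|\lambda|\geq1-2\varepsilon\}\big].
\end{equation}

We express this expectation as an integral, in the manner of \cite{ss93}. Let $X$ be the complex $n$-dimensional manifold of pairs $(x,\lambda)$, where $x\in\mathbb{P}^{n-1}$ has no zero coordinate and $\lambda\in\CC$. The eigenpairs of $f^w$ in $X$ form the fiber over $w$ of the map with coordinates
$$
F_i(x,\lambda)=\lambda-f_i'(x)/x_i^d .
$$
For a holomorphic function $G$ on $X$ and $t>0$, let $\nu_t(G)$ be the pullback under $G$ of the uniform probability measure on the disc of radius $t$. This is the semipositive $(1,1)$-form
$$
\nu_t(G)=\frac{\1_{\{|G|\leq t\}}}{\pi t^2}\,|\partial G|^2,\qquad\text{where }|\partial G|^2=\frac{\sqrt{-1}}{2}\,\partial G\wedge\overline{\partial G}.
$$
By the area formula, the expectation in (\ref{jensen}) is $\int_{X_0}\bigwedge_i\nu_\tau(F_i)$, where $X_0\subseteq X$ is defined by $|\lambda|\geq1-2\varepsilon$ and $F(x,\lambda)\in\Omega$.

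Take $(x,\lambda)\in X_0$ with $\sum_i|x_i|^k=1$, and let $\omega=\lambda/|\lambda|$ and $w=F(x,\lambda)$. Then $f_i(x)=(\lambda-w_i)x_i^d+o(1)$, so (\ref{identity}) and (\ref{harmless}) give
$$
\frac1D\sum_eE_e\leq2\varepsilon+C\theta\big(\tau+\cE(u)\big)+o(1).
$$
Since $\cE(u)\leq C\sum_eE_e$ and $\theta\tau=\varepsilon$, we get $\sum_eE_e\leq C\varepsilon$. By Lemma \ref{fits}, $x$ fits a pattern.

Now fix a pattern $(S,A,a)$, and consider the region of $X$ where $x$ fits it. For $i\in A$, the function $f_i(x)/x_i^d$ is a polynomial in the $y_{ij}$ with bounded coefficients. Let $\ell_i$ be $\lambda$ minus the terms of degree at most $1$ of this polynomial. On our region, $|F_i-\ell_i|\leq C\sigma^2+o(1)\leq C\beta\tau$, and
$$
|\partial F_i|^2\leq(1+\beta)|\partial\ell_i|^2+\frac{C\sigma^2}{\beta}\sum_j|\partial y_{ij}|^2+o(1)\sum_{j\in V}|\partial(x_j/x_i)|^2
$$
as Hermitian forms, where the first sum is over the neighbors of $i$. Since $\sigma^4/(\beta\tau^2)=\beta$, it follows that
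\begin{equation}\label{domination}
\nu_\tau(F_i)\leq(1+C\beta)\,\nu_{(1+C\beta)\tau}(\ell_i)+C\beta\sum_j\nu_{C\sigma}(y_{ij})+o(1)\sum_{j\in V}\nu_{4n}(x_j/x_i).
\end{equation}
The coefficients on the right add up to at most $1+C\beta$.

The wedge product of $n$ semipositive $(1,1)$-forms is monotone in each factor. So we may substitute (\ref{domination}) for every $i\in A$, expand, and extend each integral to all of $X$. By the area formula again, each resulting integral is the expected number of isolated solutions of a random system of $n$ equations. After clearing denominators, these are equations on $\mathbb{P}^{n-1}\times\mathbb{P}^1$ of degree at most $1$ in $\lambda$. Their degree in $x$ is $1$ for $i\in A$ and $d$ for $i\notin A$. The bihomogeneous B\'ezout Theorem allows at most $nd^{n-|A|}$ isolated solutions. The integral of $\bigwedge_i\nu_\tau(F_i)$ over our region is thus at most
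$$
(1+C\beta)^{|A|}\,nd^{n-|A|}\leq nd^{n-|S|}e^{C\beta|S|}.
$$
Summing over patterns by Lemma \ref{patterns} and returning to (\ref{jensen}), we conclude that $p(\varepsilon)\leq C_\eta\,n\,q^{1-\eta}$.
\end{proof}

\section{Expansion and the Spectrum}

In this section we assume that $n$ is sufficiently large in terms of $k$ and $D$, and we write $\mu=\mu(V)$. By Theorem \ref{mult}, $\mu$ is the multiplicity of the eigenvalue $1$, so it can be read from the spectrum.

\subsection{A Cheeger Inequality}

\begin{theorem}\label{cheeger}
Let $j=\lceil\mu\,b^{n/4}\rceil$. Then $1-|\lambda_j|\asymp\gamma$. Consequently,
$$
c\,h^2\leq1-|\lambda_j|\leq C\,h .
$$
\end{theorem}

\begin{proof}
Let $\eta>0$ be a small constant, depending only on $k$ and $D$. Since $q$ is always at least $d^{-n}$, Theorem \ref{main} gives
\begin{equation}\label{rough}
d^{-2\eta n}\,d^nq(\varepsilon/C_\eta)\leq Np(\varepsilon)\leq d^{2\eta n}\,d^nq(C_\eta\varepsilon).
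\end{equation}

By (\ref{classical}) and (\ref{dirichlet}), there is a connected set $S$ with $|S|\leq n/2$ and $\rho(S)\geq1-C\gamma$. Lemma \ref{weight} gives $d^n\pi(S)\geq\mu b^{n/2}$. So $Np(C_\eta C\gamma)\geq j$ for small $\eta$, which means that $1-|\lambda_j|\leq C_\eta C\gamma$.

Conversely, let $\varepsilon=c\eta\gamma/C_\eta$ with $c$ small. By (\ref{classical}) and (\ref{dirichlet}), every connected $S$ with $\rho(S)\geq1-C_\eta\varepsilon$ has $|V\setminus S|\leq\eta n$. Extend each labeling counted by $k\mu(S)$ to $V$ by giving the remaining vertices the label $1$. Then $a^e=1$ except on the edges meeting $V\setminus S$, of which there are at most $D\eta n$. Hence $\mu(S)\leq k^{D\eta n}\mu$, and $d^n\pi(S)\leq(dk^D)^{\eta n}\mu$. For small $\eta$, (\ref{rough}) gives $Np(\varepsilon)<j$, so $1-|\lambda_j|>\varepsilon$.

The last statement follows from (\ref{classical}), since $\gamma\asymp\Lambda(n/2)$.
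\end{proof}

Thus a sequence of connected $D$-regular $k$-graphs is an expander family if and only if $|\lambda_j|$ stays bounded away from $1$. In particular, this property depends only on the adjacency characteristic polynomials.

\subsection{Expansion of Small Sets}

For $0\leq s\leq n$, write $\varepsilon(s)=1-|\lambda_{\lceil d^{n-s}\rceil}|$.

\begin{theorem}\label{profile}
There is a constant $C_0\geq 1$, depending only on $k$ and $D$, such that for $C_0\log n\leq s\leq n$,
$$
c\,\Lambda(C_0s)\leq\varepsilon(s)\leq C\,\Lambda(s/2).
$$
Consequently, $c\,h(C_0s)^2\leq\varepsilon(s)\leq C\,h(s/2)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $\eta=1/2$. By (\ref{dirichlet}), some connected $S$ with $|S|\leq s/2$ has $\rho(S)\geq1-C\Lambda(s/2)$. Its weight is at least $d^{-s/2}$, so
$$
Np\big(C\Lambda(s/2)\big)\geq n^{-C}d^{n-3s/4}\geq d^{n-s}
$$
if $C_0$ is large. On the other hand, if $0<\varepsilon\leq c\Lambda(C_0s)$, then every set in the definition of $q(C_{1/2}\varepsilon)$ has more than $C_0s$ vertices. Lemma \ref{weight} then gives $Np(\varepsilon)\leq n^Cd^nb^{-C_0s/2}<d^{n-s}$. The last statement follows from (\ref{classical}).
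\end{proof}

As an application, let $\mathrm{ls}(H)$ be the log-Sobolev constant of the continuous-time random walk on $H$, that is, of the chain with generator $-L$.

\begin{corollary}
The spectrum determines $\mathrm{ls}(H)$ up to a constant factor. With $j$ as in Theorem \ref{cheeger},
$$
\mathrm{ls}(H)\asymp\min\Big\{1-|\lambda_j|,\ \min_{C_0\log n\leq s\leq n/(2C_0)}\frac{\varepsilon(s)}{\log(n/s)}\Big\}.
$$
\end{corollary}

\begin{proof}
Hermon and Peres \cite[Theorem 1.2]{hp18} show that $\mathrm{ls}(H)$ is within an absolute constant factor of $\min_{1\leq t\leq n/2}\Lambda(t)/\log(n/t)$. Taking $t=n/2$ and $t=C_0s$ bounds this minimum from above, by Theorems \ref{cheeger} and \ref{profile}. For the lower bound, use $\Lambda(t)\geq\gamma/2$ when $t\geq n/(4C_0)$. For smaller $t$, take $s=\max(2t,C_0\log n)$. Then $\Lambda(t)\geq\Lambda(s/2)\geq c\,\varepsilon(s)$ and $\log(n/t)\asymp\log(n/s)$.
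\end{proof}

\subsection{The Second-Largest Modulus}

We now turn to the quantity named in Cooper and Dutle's question. Let $\lambda_*$ be the largest modulus less than $1$ among the eigenvalues. Let $R$ be the maximum effective resistance, which is the least number such that
\begin{equation}\label{resistance}
|u_i-u_j|^2\leq R\,\cE(u)\qquad\text{for all }u\in\CC^V\text{ and }i,j\in V.
\end{equation}
Note that $c\leq R\leq2/\gamma$.

\begin{theorem}\label{second}
We have $1-\lambda_*\asymp1/(nR)$. In particular, $\lambda_*\geq1-C/n$.
\end{theorem}

\begin{proof}
First suppose that $\lambda=|\lambda|\omega$ is an eigenvalue with $1-|\lambda|\leq\theta^2/(nR)$, where $\theta$ is a small constant. We show that $|\lambda|=1$. Apply Lemma \ref{energy} to an eigenvector $x$. By (\ref{resistance}), the entries of the unit vector $U$ differ by $O(\theta/\sqrt n)$, so $u_i=(1+O(\theta))/\sqrt n$. Since $E_e\leq C\theta^2/n$, we also have $z^e=\omega z_i^k+O(\theta)$ for $i\in e$. After rescaling $x$, we may thus write $x_i=a_i\exp(y_i)$, where $a$ is a labeling, $y_i=O(\theta)$, $\sum_iy_i=0$, and all the $a^e$ equal the same root of unity $\zeta=\omega+O(\theta)$. If some vertex has degree less than $D$, then the last term of (\ref{identity}) forces $\zeta=1$. In either case, the eigenvalue equations become
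$$
\frac\lambda\zeta=\frac1D\sum_{\alpha\text{ at }i}\exp(B_\alpha^{\mathsf T}y)=1-\frac{(Ly)_i}{D}+O\Big(\sum_{e\ni i}\sum_{j\in e}|y_j-y_i|^2\Big).
$$
Multiplying by $\bar y_i$ and summing gives $\cE(y)=O(\theta\,\cE(y))$. So $y=0$ and $\lambda=\zeta$. This proves that $1-\lambda_*\geq c/(nR)$.

For the other inequality, let $K_1$ be a large constant, to be chosen last. By Theorem \ref{mult}, at most $k\mu$ eigenvalues have modulus $1$, so Theorem \ref{cheeger} gives $1-\lambda_*\leq C\gamma$. We may therefore assume that $\gamma\geq K_1/(nR)$.

Take a voltage function $g:V\to[0,1]$ that attains the values $0$ and $1$ and has $\cE(g)=1/R$. One of $g$ and $1-g$ has squared norm at least $n/4$. By (\ref{dirichlet}), there are a vertex $v$ and a component $S$ of $H[V\setminus\{v\}]$ with $1-\rho(S)\leq C/(nR)$. For $0\leq t\leq1$, let $\cT_t$ be obtained from $\cT$ by multiplying by $t$ the entries of all edges containing $v$. Then $\cT_S$ is a direct summand of $\cT_0$. By \cite[Lemma 3.2]{cd12}, Theorem \ref{mult} and Lemma \ref{weight}, the multiplicity of $\rho(S)$ in the spectrum of $\cT_0$ is at least $d^n\pi(S)>\mu$.

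The eigenvalues of $\cT_t$ can be listed as continuous semialgebraic functions of $t$. Let $\lambda(t)$ be one of them with $\lambda(0)=\rho(S)$, and put $Y(t)=n|1-\lambda(t)|$. We claim that $Y(t)\leq K_2/R$ for all $t$, where $K_2$ is a constant that does not depend on $K_1$. Granting this, more than $\mu$ eigenvalues of $\cT$ lie within $K_2/(nR)$ of $1$. One of them differs from $1$, and as $n$ is large it is not a $k$-th root of unity. So its modulus is less than $1$, and the theorem follows.

To prove the claim, we bound $Y'$ at times when $Y\leq K_2/R$. Choose an eigenvector $x=x(t)$ with $\sum_i|x_i|^k=1$, depending semialgebraically on $t$. Then $x$, $\lambda$ and $Y$ are differentiable except at finitely many points. The identity (\ref{identity}) holds for $\cT_t$ once $E_e$ is replaced, for $e\ni v$, by $tE_e+(1-t)\sum_{i\in e}u_i^2\geq E_e/2$. Hence $\cE(U)\leq CY/n$. If $K_1$ is large in terms of $K_2$, then the Poincar\'e inequality puts $U$ within distance $1/10$ of a constant vector, and so
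$$
\Big|\sum_ix_i^k\Big|=\Big|\sum_iU_i|U_i|\Big|\geq\frac12 .
$$
Now differentiate $\lambda\sum_ix_i^k=\cT_tx^k$. The terms involving $x'$ cancel, because $\cT_t$ is symmetric and $x$ is an eigenvector. This leaves $\lambda'\sum_ix_i^k=(k/D)\sum_{e\ni v}x^e$, so that
$$
Y'\leq Cn\max_{e\ni v}|x^e| .
$$

We bound the right side in two ways. By (\ref{resistance}), $|x^e|\leq\max_iu_i^2\leq C(1+RY)/n$. Next, take absolute values in the eigenvalue equations, bound each monomial by the AM--GM inequality, and sum over all vertices. This gives
$$
\frac{1-t}{D}\sum_{e\ni v}\sum_{j\in e}|x_j|^d\leq(1-|\lambda|)\sum_i|x_i|^d\leq Yn^{-d/k}.
$$
Together, the two bounds yield
$$
Y'\leq C\min\Big\{\Big(\frac{Y}{1-t}\Big)^{1+1/d},\ 1+RY\Big\},
$$
with $C$ independent of $K_1$ and $K_2$. Let $Y_0=C/R$ be our bound on $Y(0)$, and let $K_3$ be a large constant. As long as $Y\leq2Y_0$ and $1-t\geq K_3Y_0$, the first bound shows that $Y$ has grown by at most $CK_3^{-1/d}Y_0<Y_0$. So $Y\leq2Y_0$ throughout this range of $t$. The remaining interval has length at most $K_3Y_0=O(1/R)$, and on it the second bound lets $1+RY$ grow by only a constant factor. Taking $K_2$ larger than the resulting bound on $RY$ proves the claim by continuity.
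\end{proof}

Qi's analytic connectivity \cite{qi14} equals $D\min_v\big(1-\rho(V\setminus\{v\})\big)$. By (\ref{dirichlet}), (\ref{resistance}) and the choice of $v$ above, it is also of order $1/(nR)$. So the gap below the spectral radius is comparable to the analytic connectivity. It does not measure expansion, as the following example shows.

Let $H$ range over a family of $D$-regular expanders. Choose an incidence $v\in e$ that lies on a cycle of the vertex-edge incidence graph. Take two disjoint copies of $H$, and exchange the two copies of $v$ between the two copies of $e$. The resulting hypergraph is connected and $D$-regular, and has $h=O(1/n)$. The clique multigraph of each half has lost boundedly many edges and is still connected, so it is still an expander. Hence $R=O(1)$. Both families therefore have $1-\lambda_*$ of order $1/n$, although only one of them expands.

\section{Conclusion and Open Problems}

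For hypergraphs of bounded degree, the characteristic polynomial determines expansion as precisely as it does for graphs, and it also records the sizes of the sets that fail to expand. Several questions remain.
\begin{enumerate}
\item Our constants depend on the degree bound $D$. Does Theorem \ref{cheeger} hold for linear hypergraphs with constants that depend only on $k$?
\item For irregular $H$, our results concern the Laplacian hypermatrix. Does Theorem \ref{main} hold at the top of the adjacency spectrum?
\item What is the order of $1-|\lambda_j|$ when $j/\mu$ is large but subexponential in $n$? An answer would interpolate between Theorems \ref{cheeger} and \ref{second}.
\item For a periodic hypergraph on a large $r$-dimensional torus, Theorem \ref{main} suggests that $\varepsilon^{r/2}\log p(\varepsilon)$ has a limit as $n\to\infty$ and then $\varepsilon\to0$. This is the behavior of Lifshitz tails for random Schr\"odinger operators, although the hypergraph is not random. Does the limit exist, and what is it?
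\end{enumerate}

\begin{thebibliography}{99}

\bibitem{al86} N. Alon, Eigenvalues and expanders, \emph{Combinatorica} 6 (1986).

\bibitem{am85} N. Alon and V. Milman, $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators, \emph{J. Combin. Theory Ser. B} 38 (1985).

\bibitem{ba93} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} 296 (1993).

\bibitem{bghmrs15} B. Barak, P. Gopalan, J. H{\aa}stad, R. Meka, P. Raghavendra and D. Steurer, Making the long code shorter, \emph{SIAM J. Comput.} 44 (2015).

\bibitem{bcs25} C. Bu, L. Chen and Y. Shi, On the second-largest modulus among the eigenvalues of a power hypergraph, arXiv:2503.21174.

\bibitem{cltz18} T.-H. H. Chan, A. Louis, Z. G. Tang and C. Zhang, Spectral properties of hypergraph Laplacian and approximation algorithms, \emph{J. ACM} 65 (2018).

\bibitem{cc21} G. Clark and J. Cooper, A Harary--Sachs theorem for hypergraphs, \emph{J. Combin. Theory Ser. B} 149 (2021).

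\bibitem{cd12} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} 436 (2012).

\bibitem{do84} J. Dodziuk, Difference equations, isoperimetric inequality and transience of certain random walks, \emph{Trans. Amer. Math. Soc.} 284 (1984).

\bibitem{dtz26} M. L. Do\u{g}an, E. Tsigaridas and Z. Zafeirakopoulos, Resultant multiplicity via projective degrees and applications to tensor eigenvalues, arXiv:2609.01268.

\bibitem{fan24} Y.-Z. Fan, The multiplicity of eigenvalues of nonnegative tensors and hypergraphs, arXiv:2410.20830.

\bibitem{fbh19} Y.-Z. Fan, Y.-H. Bao and T. Huang, Eigenvariety of nonnegative symmetric weakly irreducible tensors associated with spectral radius and its application to hypergraphs, \emph{Linear Algebra Appl.} 564 (2019).

\bibitem{fgh13} S. Friedland, S. Gaubert and L. Han, Perron--Frobenius theorem for nonnegative multilinear forms and extensions, \emph{Linear Algebra Appl.} 438 (2013).

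\bibitem{fw95} J. Friedman and A. Wigderson, On the second eigenvalue of hypergraphs, \emph{Combinatorica} 15 (1995).

\bibitem{gmt06} S. Goel, R. Montenegro and P. Tetali, Mixing time bounds via the spectral profile, \emph{Electron. J. Probab.} 11 (2006).

\bibitem{hp93} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, \emph{Duke Math. J.} 71 (1993).

\bibitem{hp18} J. Hermon and Y. Peres, A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities, arXiv:1609.07557.

\bibitem{hhlq13} S. Hu, Z.-H. Huang, C. Ling and L. Qi, On determinants and eigenvalue theory of tensors, \emph{J. Symbolic Comput.} 50 (2013).

\bibitem{ko58} H. Kober, On the arithmetic and geometric means and on H\"older's inequality, \emph{Proc. Amer. Math. Soc.} 9 (1958).

\bibitem{lm15} J. Lenz and D. Mubayi, Eigenvalues and linear quasirandom hypergraphs, \emph{Forum Math. Sigma} 3 (2015).

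\bibitem{lcc17} W. Li, J. Cooper and A. Chang, Analytic connectivity of $k$-uniform hypergraphs, \emph{Linear Multilinear Algebra} 65 (2017).

\bibitem{lim05} L.-H. Lim, Singular values and eigenvalues of tensors: a variational approach, \emph{Proc. IEEE CAMSAP} (2005).

\bibitem{ms11} A. Morozov and Sh. Shakirov, Analogue of the identity Log Det = Trace Log for resultants, \emph{J. Geom. Phys.} 61 (2011).

\bibitem{mu20} R. Mulas, A Cheeger cut for uniform hypergraphs, arXiv:2011.06816.

\bibitem{qi05} L. Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} 40 (2005).

\bibitem{qi14} L. Qi, H$^+$-eigenvalues of Laplacian and signless Laplacian tensors, \emph{Commun. Math. Sci.} 12 (2014).

\bibitem{sqh15} J.-Y. Shao, L. Qi and S. Hu, Some new trace formulas of tensors with applications in spectral hypergraph theory, \emph{Linear Multilinear Algebra} 63 (2015).

\bibitem{ss93} M. Shub and S. Smale, Complexity of Bezout's theorem II: volumes and probabilities, in \emph{Computational Algebraic Geometry}, Birkh\"auser, 1993.

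\bibitem{si67} Z. \v{S}id\'ak, Rectangular confidence regions for the means of multivariate normal distributions, \emph{J. Amer. Statist. Assoc.} 62 (1967).

\bibitem{zh26} Y.-N. Zheng, On two conjectures in spectral hypergraph theory, arXiv:2601.04514.

\end{thebibliography}

\end{document}
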